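\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3.2cm,right=3.2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\sch}{/\!\!/}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{TheoremIntro}{Theorem}
\newtheorem{CorollaryIntro}[TheoremIntro]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}{Question}

\title{Commensurated subgroups of commensurators of tree lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

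\begin{document}

\begin{abstract}
Let $\Gamma$ be a cocompact lattice in the automorphism group of a regular tree, and let $C$ be its commensurator. We prove that every commensurated subgroup of $C$ is bounded, or is commensurable with $\Gamma$, or contains the monolith of $C$. Le Boudec and Reid had treated finitely generated commensurated subgroups; here no finiteness assumption is made. A trichotomy of the same kind holds in every non-discrete closed group acting minimally and cocompactly on a tree with one of the independence properties $(P_k)$. In particular, a non-uniform tree lattice never has the same commensurator as a uniform one. We also prove the congruence subgroup property for cocompact lattices in all these groups.
\end{abstract}

\maketitle

\section{Introduction}

Two subgroups of a group are commensurable if they share a subgroup of finite index in both. The commensurator $\Comm_G(\Gamma)$ of $\Gamma \leq G$ consists of the elements of $G$ that conjugate $\Gamma$ to a commensurable subgroup, and $\Gamma$ is commensurated if its commensurator is all of $G$. Normal subgroups are the first examples of commensurated subgroups. For higher rank $S$-arithmetic groups, Margulis and Zimmer asked whether the normal subgroup theorem extends to a description of all commensurated subgroups. Shalom--Willis answered this for many groups \cite{SW}, and Shalom--Venkataramana--Willis recently settled the case of non-uniform lattices \cite{SVW}.

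The commensurator $C$ of a cocompact lattice $\Gamma$ in the automorphism group of a regular tree resembles the group of rational points of an algebraic group in several ways. It is dense (Bass--Kulkarni \cite{BK}, and Liu \cite{Liu} for general trees), it is superrigid (Lubotzky--Mozes--Zimmer \cite{LMZ}), and $\Gamma$ has the congruence subgroup property in it (Mozes \cite{Mozes}). Much is known about its normal subgroups. By work of Lubotzky--Mozes--Zimmer and Caprace \cite{LMZ,Caprace}, it has a \textbf{monolith}, that is, a smallest non-trivial normal subgroup. The monolith is simple and contains a finite index subgroup of $\Gamma$; see also the normal subgroup theorem of Creutz--Shalom \cite{CS}. Le Boudec showed that $C$ nevertheless maps onto a free abelian group of infinite rank \cite{LB}.

The study of commensurated subgroups of $C$ was taken up by Le Boudec--Reid. They proved, for arbitrary cocompact trees, that an infinite \emph{finitely generated} commensurated subgroup of $C$ is commensurable with $\Gamma$ \cite[Theorem 2]{LBR}. It follows that the commensurator determines $\Gamma$, up to commensurability, among cocompact lattices. Their argument uses finite generation in an essential way. It therefore says nothing about non-uniform lattices, or about infinite index normal subgroups of $\Gamma$, which may well have a non-discrete commensurator \cite{HM}. This leaves the analogue of the Margulis--Zimmer problem.

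\begin{Question}\label{question}
What are the commensurated subgroups of the commensurator of a cocompact tree lattice? In particular, can a non-uniform lattice be one of them?
\end{Question}

\bigskip

\textbf{Results.} Let $T$ be a locally finite tree and $k \geq 1$. A closed subgroup $G$ of $\Aut(T)$ has \textbf{property $(P_k)$} if it contains every automorphism of $T$ that agrees, on each ball of radius $k$, with some element of $G$ \cite{BEW}. For $k=1$ this is Tits' independence property. We work under the following assumption.

\begin{itemize}
\item[$(\ast)$] $G$ is a non-discrete closed subgroup of $\Aut(T)$, acts minimally and cocompactly on $T$, and has property $(P_k)$.
\end{itemize}

This covers $\Aut(T)$ when $T$ has no leaves and $\Aut(T)$ is cocompact and non-discrete, as well as all non-discrete Burger--Mozes groups $U(F)$. We write $G^+$ for the open normal subgroup generated by the fixators of balls of radius $k$. A subgroup of $G$ is \textbf{bounded} if it stabilizes a vertex or an edge.

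\begin{TheoremIntro}\label{thm-main}
Let $G$ satisfy $(\ast)$, let $\Gamma$ be a cocompact lattice of $G$, and let $C = \Comm_G(\Gamma)$. Then $C$ has a simple monolith $M$, and every commensurated subgroup $H$ of $C$ satisfies exactly one of the following:
\begin{enumerate}
\item\label{case-bounded} $H$ is bounded;
\item\label{case-discrete} $H$ is commensurable with $\Gamma \cap O$, where $O$ is a commensurated subgroup of $G$ containing $G^+$;
\item\label{case-monolith} $H$ contains $M$.
\end{enumerate}
In particular every discrete commensurated subgroup of $C$ is virtually contained in $\Gamma$.
\end{TheoremIntro}

All three cases occur. The intersection of $C$ with a vertex stabilizer is an infinite example of (\ref{case-bounded}), and every subgroup as in (\ref{case-discrete}) is commensurated in $C$. For regular and biregular trees $\Aut(T)^+$ has index at most two, so the statement takes the following form.

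\begin{CorollaryIntro}\label{cor-regular}
Let $T$ be a locally finite regular or biregular tree with infinitely many ends, and $\Gamma$ a cocompact lattice of $\Aut(T)$. An unbounded commensurated subgroup of $\Comm_{\Aut(T)}(\Gamma)$ is either commensurable with $\Gamma$ or contains the monolith. Hence any infinite discrete subgroup of $\Aut(T)$ with the same commensurator as $\Gamma$ is commensurable with $\Gamma$.
\end{CorollaryIntro}

The second part of Question \ref{question} has a negative answer for all trees. The case where both lattices are cocompact is \cite[Corollary 3]{LBR}.

\begin{CorollaryIntro}\label{cor-lattices}
Let $T$ be a locally finite tree, and let $\Gamma,\Gamma'$ be lattices of $\Aut(T)$ with the same commensurator. If $\Gamma$ acts cocompactly on $T$, then $\Gamma$ and $\Gamma'$ are commensurable.
\end{CorollaryIntro}

Recall that $\Gamma$ has the congruence subgroup property (CSP) in $C$ if each finite index subgroup of $\Gamma$ contains a finite intersection of $C$-conjugates of $\Gamma$. Le Boudec--Reid extended Mozes' theorem to the groups $U(F)$, and used it to describe the finitely generated commensurated subgroups in that case \cite[Theorems 6 and 6.11]{LBR}. They observed that the CSP was the missing ingredient for groups with $(P_k)$ \cite[Remark 6.14]{LBR}. The proof of Theorem \ref{thm-main} supplies it.

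\begin{TheoremIntro}\label{thm-CSP}
Let $G$, $\Gamma$ and $C$ be as in Theorem \ref{thm-main}. Then $\Gamma$ has the CSP in $C$, and every infinite finitely generated commensurated subgroup of $C$ is commensurable with $\Gamma$.
\end{TheoremIntro}

Two limitations should be pointed out. We do not classify the bounded commensurated subgroups up to commensurability. Also, the proofs need the full commensurator of a tree lattice, so they do not recover the results of \cite{LBR} on arbitrary dense subgroups or on buildings.

The proof of Theorem \ref{thm-main} has three steps. The first shows that an unbounded commensurated subgroup $H$ meets $\Gamma$ non-trivially. For this we compute Willis' scale function, in the completion of $C$ with respect to $H$, on two conjugate elements of $\Gamma$. The second shows that $H$ then virtually contains $\Gamma \cap G^+$. The third shows that a commensurated subgroup containing $\Gamma$ with infinite index contains $M$. The last two steps are combined through the join operation of \cite{LBR}. We also borrow from that paper the use of discrete residuals and of the local prime content.

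\bigskip

\noindent\textbf{Organization.} Section \ref{sec-prelim} collects background. In Section \ref{sec-patterns} we construct elements of $C$ with prescribed behaviour. Section \ref{sec-fusion} proves a vanishing criterion for homomorphisms, used in all three steps, and constructs the monolith. The first step is Section \ref{sec-meet}. Section \ref{sec-closed} deals with closed normal subgroups of the completion of $C$ with respect to $\Gamma$. Theorem \ref{thm-main} is proved in Section \ref{sec-proof}, and the remaining statements in Section \ref{sec-applications}.

\bigskip

\noindent\textbf{Notation.} We set $[a,b] = aba^{-1}b^{-1}$. A subgroup $A$ is virtually contained in $B$ if $A \cap B$ has finite index in $A$. A statement holds \emph{for divisible $n$} if it holds for all positive multiples of some integer. For instance, if $H$ is commensurated in $C$, $t \in H$ and $c \in C$, then $ct^nc^{-1} \in H$ for divisible $n$. We abbreviate totally disconnected locally compact to tdlc.

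\section{Preliminaries}\label{sec-prelim}

Until the end of Section \ref{sec-proof}, $G$ satisfies $(\ast)$, $\Gamma$ is a cocompact lattice of $G$, and $C = \Comm_G(\Gamma)$. The tree $T$ then has no leaves and is not a line, and $\partial T$ is a Cantor set. Theorem \ref{thm-main} is unaffected by passing to a finite index subgroup of $\Gamma$, so \emph{we assume that $\Gamma$ is torsion-free}. Thus $\Gamma$ is the fundamental group of the finite graph $Y = \Gamma \backslash T$. We put $\Gamma^+ = \Gamma \cap G^+$.

\subsection{On geometrically dense subgroups}

Edges are oriented, and $T_e$ is the half-tree into which the edge $e$ points. The attracting and repelling ends of a hyperbolic element $t$ are $t^+$ and $t^-$.

A subgroup $N \leq G$ is \textbf{geometrically dense} if it preserves no proper subtree and fixes no end. The lattice $\Gamma$ is an example. It is classical that for such $N$ the pairs $(t^-,t^+)$, with $t \in N$ hyperbolic, are dense in $\partial T \times \partial T$. Consequently $N$ acts minimally on $\partial T$, has trivial centralizer, and can move any half-tree into any other half-tree.

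\begin{Lemma}\label{lem-dense}
Let $N, L \leq G$ with $L$ geometrically dense. If $N$ is unbounded and commensurated by $L$, or if $N$ is non-trivial and normalized by $L$, then $N$ is geometrically dense.
\end{Lemma}

\begin{proof}
If $N$ is bounded and normalized by $L$, its fixed points in the geometric realization form an $L$-invariant subtree, so $N$ is trivial. We may therefore assume $N$ is unbounded. Its limit set is non-empty, closed and $L$-invariant, hence equal to $\partial T$. So $N$ preserves no proper subtree, and no finite index subgroup of $N$ fixes two ends. The set of ends fixed by some finite index subgroup of $N$ thus has at most one point. It is $L$-invariant, so it is empty.
\end{proof}

\subsection{On the independence property}

For a vertex $x$, let $B_x$ be the ball of radius $k$ around $x$, and let $U_x$ be its fixator in $G$. For an edge $e$ with endpoints $x,y$, let $B_e = B_x \cap B_y$.

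\begin{Lemma}\label{lem-glue}
\begin{enumerate}
\item\label{glue-1} Let $(g_x)$ be a family in $G$ indexed by the vertices, such that $g_x$ and $g_y$ agree on $B_x \cap B_y$ whenever $x,y$ are adjacent. Then some $g \in G$ agrees with $g_x$ on $B_x$ for every $x$.
\item\label{glue-2} If $y$ lies on the segment $[x,z]$, then $U_y \subseteq U_xU_z$.
\item\label{glue-3} Every half-tree contains the support of a non-trivial element of $G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(\ref{glue-1}) Put $g(v) = g_v(v)$. If $v \in B_x$, then $v \in B_y$ for all $y \in [v,x]$, so $g(v) = g_x(v)$. Thus $g$ is a locally bijective morphism of $T$, hence an automorphism, and $g \in G$ by $(P_k)$.

(\ref{glue-2}) Let $u \in U_y$. We may assume $y \neq x$. Let $e$ be the edge at $y$ pointing towards $x$. Apply (\ref{glue-1}) to the family equal to $1$ on $T_e$ and to $u$ elsewhere. The resulting $g$ satisfies $g \in U_x$ and $g^{-1}u \in U_z$.

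(\ref{glue-3}) A non-trivial $u \in U_y$ acts non-trivially on $T_e$ for some edge $e$ at $y$. Gluing $u$ on $T_e$ with $1$ elsewhere gives a non-trivial element supported in $T_e$. It remains to conjugate.
\end{proof}

We will mostly use (\ref{glue-2}) in the following form. For $f,g \in G$ and vertices $x,y$,
\begin{equation}\label{eq-absorb}
y \in [f^{-1}x, gx] \quad \Longrightarrow \quad fU_yg \subseteq U_x\, fg\, U_x.
\end{equation}

\begin{Theorem}[{Tits \cite{Tits} for $k=1$, Banks--Elder--Willis \cite[Theorem 7.3]{BEW}}]\label{thm-BEW}
Every non-trivial subgroup of $G$ normalized by $G^+$ contains $G^+$. In particular $G^+$ is simple.
\end{Theorem}

In these references the theorem is stated for the subgroup generated by the fixators of the sets $B_e$. That subgroup contains $G^+$ as a non-trivial normal subgroup, so the two coincide.

\begin{Lemma}\label{lem-generation}
\begin{enumerate}
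\item\label{gen-1} Let $N \leq G$ be geometrically dense, let $D \leq G$ be a subgroup whose closure contains $G^+$, and let $x$ be a vertex. Then $D \cap G^+$ is generated by the subgroups $D \cap U_{y}$ with $y \in Nx$.
\item\label{gen-2} $\Gamma^+$ is geometrically dense, and is finitely generated as a normal subgroup of $\Gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(\ref{gen-1}) Every vertex lies between two points of $Nx$, so the $U_y$ with $y \in Nx$ generate $G^+$ by Lemma \ref{lem-glue}(\ref{glue-2}). Hence the subgroup $D_0$ generated by the $D \cap U_y$ is dense in $G^+$. Then $G^+ = D_0U_x$, and $D \cap G^+ = D_0(D \cap U_x) = D_0$.

(\ref{gen-2}) Since $G^+$ is open, $\Gamma^+$ is cocompact in $G^+$. By Lemma \ref{lem-dense} both groups are geometrically dense. The group $G$ is compactly presented, because it acts properly and cocompactly on a tree, and $G^+$ is normally generated by the compact set $U_x$. So the discrete group $G/G^+$ is finitely presented \cite[\S 8.A]{CH}. The same holds for its finite index subgroup $\Gamma/\Gamma^+$, and the claim follows.
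\end{proof}

Given distinct edges $e_-,e_+$ with the same origin $x$, set
\[ \Omega(e_-,e_+) = \{ s \in G : sx \in T_{e_+} \text{ and } s^{-1}x \in T_{e_-} \}. \]
This is the set of hyperbolic elements $s$ with $s^{\pm} \in \partial T_{e_\pm}$. It is a semigroup and a union of $U_x$-double cosets. For $s,s' \in \Omega(e_-,e_+)$ we write $s \approx s'$ if $U_xsU_x = U_xs'U_x$.

\begin{Lemma}\label{lem-Omega}
Let $\Omega = \Omega(e_-,e_+)$.
\begin{enumerate}
\item\label{Om-1} If $s_1 \approx s_1'$ and $s_2 \approx s_2'$, then $s_1s_2 \approx s_1's_2'$.
\item\label{Om-2} If $s \approx s'$, then $s$ and $s'$ are conjugate by an element of $U_x$.
\item\label{Om-3} If $t \in \Omega$ and $f \in G$ satisfy $ft^+ \neq t^-$, then $t^nft^n \in \Omega$ for all large $n$.
\item\label{Om-4} If $N$ is geometrically dense and $F \subset G$ is finite, there is $t \in N \cap \Omega$ with $tFt \subseteq \Omega$.
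\end{enumerate}
\end{Lemma}

\begin{proof}
(\ref{Om-1}) follows from (\ref{eq-absorb}), since $x \in [s_1^{-1}x,s_2x]$.

(\ref{Om-2}) After conjugating we may assume $s' = su$ with $u \in U_x$. For $j \in \Z$ put $g_j = s'^js^{-j}$. Then $g_j = g_{j-1}s^jus^{-j}$, so $g_j$ and $g_{j-1}$ agree on $B_{s^jx}$. Assign $g_j$ to the vertices whose projection to the axis of $s$ lies in $[s^jx,s^{j+1}x)$, and let $g$ be given by Lemma \ref{lem-glue}(\ref{glue-1}). Since $g_0=1$ and $g_{j+1}s = s'g_j$, we have $g \in U_x$ and $gs = s'g$.

(\ref{Om-3}) The vertices $ft^nx$ converge to $ft^+ \neq t^-$, so their projections to the axis of $t$ stay in a ray towards $t^+$. Hence $t^nft^nx \in T_{e_+}$ for large $n$. The same argument applies to the inverse.

(\ref{Om-4}) The pairs $(\xi,\eta) \in \partial T_{e_-} \times \partial T_{e_+}$ with $\xi \notin F\eta$ form a non-empty open set. Take a large power of a hyperbolic element of $N$ whose pair of ends lies in this set.
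\end{proof}

\subsection{Completions}

Let $H$ be a commensurated subgroup of $C$. The Schlichting completion $C \sch H$ is the closure of the image of $\tau : C \to \mathrm{Sym}(C/H)$. It is a tdlc group, $V = \overline{\tau(H)}$ is compact and open, and $\tau^{-1}(V) = H$. If $H \leq J \leq C$, then $\overline{\tau(J)} = \tau(J)V$ is an open subgroup with preimage $J$, and it is commensurated if $J$ is. Using all subgroups commensurable with $\Gamma$ at once, one obtains a tdlc group $\wh{C}$ with the same properties. It contains $C$ as a dense subgroup, and the closure of $\Gamma$ in it is the profinite completion $\wh{\Gamma}$. The CSP means that $\wh{\Gamma}$ has trivial normal core in $\wh{C}$. See \cite[\S 3]{SW} and \cite[\S 2.3]{LBR}.

For $c \in C$ define
\[ \ell_H(c) = \log \big( [H : H \cap cHc^{-1}] \, [H : H \cap c^{-1}Hc] \big), \qquad \lambda_H(c) = \lim_{n \to \infty} \frac{\ell_H(c^n)}{n}. \]
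The two indices count the left and right cosets in $HcH$. So $\ell_H$ is subadditive and constant on double cosets, and it vanishes exactly on the normalizer of $H$. It follows that $\lambda_H$ is well defined and invariant under conjugation in $C$.

\begin{Lemma}[Willis, M\"oller]\label{lem-tidy}
Given $\gamma \in C$, one can replace $H$ by a commensurable subgroup so that $H\gamma^aH\gamma^bH = H\gamma^{a+b}H$ and $\ell_H(\gamma^a) = a\,\ell_H(\gamma)$ for all $a,b \geq 0$.
\end{Lemma}

\begin{proof}
Let $q = \tau(\gamma)$. By \cite{Willis} there is a compact open subgroup $V$ of $C \sch H$ that is tidy for $q$. It satisfies $V = V_-V_+$, where $V_\pm = \bigcap_{n \geq 0} q^{\pm n}Vq^{\mp n}$, and $[V : V \cap q^{\pm a}Vq^{\mp a}] = [V : V \cap q^{\pm 1}Vq^{\mp 1}]^a$ (see also \cite{Moller}). The first property gives $q^aVq^b \subseteq Vq^{a+b}V$. Take $\tau^{-1}(V)$, whose cosets and double cosets correspond to those of $V$ by density.
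\end{proof}

The discrete residual $\Res(L)$ of a tdlc group $L$ is the intersection of its open normal subgroups. We quote the following results from \cite{LBR}, where the first is credited to Caprace--Monod and others, and the third to Wang.

\begin{Theorem}\label{thm-quoted}
\begin{enumerate}
\item\label{q-SIN} If $L$ is a compactly generated tdlc group and $\Res(L)$ is discrete, then every identity neighbourhood of $L$ contains a compact open normal subgroup \cite[Theorem 2.1]{LBR}.
\item\label{q-res} If $L$ is a closed subgroup of a tdlc group, then $\Res(L)$ is normalized by the commensurator of $L$ \cite[Lemma 2.2]{LBR}.
\item\label{q-Wang} A compact normal subgroup of a closed cocompact subgroup of a locally compact group $L$ lies in a compact normal subgroup of $L$ \cite[Proposition 2.3]{LBR}.
\item\label{q-norm} A cocompact lattice of $G$ has finite index in its normalizer \cite[Proposition 2.6]{LBR}.
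\item\label{q-join} Every commensurated subgroup $H$ of $C$ has a finite index subgroup $H'$ such that $\langle \Gamma,H' \rangle$ is commensurated in $C$ \cite[Corollary 3.6]{LBR}.
\end{enumerate}
\end{Theorem}

\section{Constructing elements of the commensurator}\label{sec-patterns}

Elements of $C$ can be encoded by finite graphs that cover $Y$ in two ways \cite{BK,LMZ}. We show that part of such a graph may be prescribed. The proof combines the completion of immersions to coverings \cite{Stallings} with Woodhouse's Haar measure proof of Leighton's theorem \cite{Woodhouse}. For the symmetry-restricted Leighton theorem, which already gives the density of $C$, see \cite{Shepherd} and \cite[Remark 6.14]{LBR}.

A \textbf{germ} is a pair $(x,\varphi)$, where $x$ is a vertex and $\varphi$ is the restriction to $B_x$ of an element of $G$. Join $(x,\varphi)$ and $(y,\varphi')$ by an edge if $x,y$ are adjacent and $\varphi,\varphi'$ agree on $B_x \cap B_y$. This defines a graph $\widetilde{\mc{G}}$. The group $\Gamma \times \Gamma$ acts on it, freely and without inversion, by $(a,b)(x,\varphi) = (ax,b\varphi a^{-1})$. The quotient $\mc{G}$ is a finite graph. The maps $(x,\varphi) \mapsto x$ and $(x,\varphi) \mapsto \varphi(x)$ induce morphisms $p_1,p_2 : \mc{G} \to Y$. The \textbf{trivial germs} $(x,\mathrm{id})$ give a morphism $\iota : Y \to \mc{G}$ with $p_1\iota = p_2\iota = \mathrm{id}$.

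\begin{Definition}
A \textbf{pattern} is a finite graph $Z$ with a morphism $f : Z \to \mc{G}$ such that $p_1f$ is locally injective. It is \textbf{complete} if $p_1f$ is a covering.
\end{Definition}

Fix a vertex $z$ of $Z$ and a germ $\alpha$ above $f(z)$. A closed path at $z$ lifts to a path in $\widetilde{\mc{G}}$ from $\alpha$ to $(a,b)\alpha$, for a unique pair $(a,b)$, which we call its \textbf{monodromy}. When $\alpha = (x,\mathrm{id})$, the elements $a$ and $b$ are the classes in $\pi_1(Y,\Gamma x) = \Gamma$ of the images of the path under $p_1f$ and $p_2f$.

\begin{Proposition}\label{prop-pattern}
Let $(Z,f)$ be a connected pattern.
\begin{enumerate}
\item\label{pat-1} $(Z,f)$ embeds in a connected complete pattern.
\item\label{pat-2} Let $z$ be a vertex of $Z$ and $(x,\varphi)$ a germ above $f(z)$. There is $c \in C$ extending $\varphi$ such that $cac^{-1} = b$ for the monodromy $(a,b)$ of every closed path at $z$.
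\end{enumerate}
\end{Proposition}

\begin{proof}
(\ref{pat-1}) Let $\mu$ be a Haar measure on $G$. It is bi-invariant, as $G$ has a lattice. If $\varphi$ is the restriction of an element of $G$ to some $B_x$ or $B_e$, let $\mu(\varphi)$ be the measure of the set of its extensions in $G$. These weights are $\Gamma \times \Gamma$-invariant and have rational ratios. Rescale $\mu$ so that the weight of every vertex of $\mc{G}$ is an integer larger than the number of vertices of $Z$. Then add isolated vertices to $Z$ until each vertex of $\mc{G}$ has as many preimages as its weight.

Call a \emph{slot} a pair $(v,\varepsilon)$, where $v$ is a vertex of the enlarged graph and $\varepsilon$ is an edge of $Y$ with origin $p_1f(v)$. Represent $f(v)$ by a germ $(y,\varphi)$ and lift $\varepsilon$ to an edge $e$ at $y$. The \emph{label} of the slot is the $\Gamma \times \Gamma$-orbit $[e,\psi]$ of the pair $(e,\psi)$, where $\psi = \varphi|_{B_e}$. For fixed $(e,\psi)$, distinct germs at the origin of $e$ that extend $\psi$ lie in distinct orbits, and their weights add up to $\mu(\psi)$. So exactly $\mu(\psi)$ slots have label $[e,\psi]$. The same number have the opposite label $[\bar{e},\psi]$, which is a different label because $\Gamma$ has no inversions.

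Each edge of $Z$ occupies two slots with opposite labels, and by local injectivity no slot is occupied twice. Match the remaining slots into pairs with opposite labels. The two vertices of a pair are represented by germs at the endpoints of $e$ that extend the same $\psi$, so these germs are adjacent. We may therefore add an edge for each pair and extend $f$ to it. The result is a complete pattern, and we keep the component containing $Z$.

(\ref{pat-2}) We may assume that $Z$ is complete. Identify its universal cover with $T$ by means of $p_1f$, so that $x$ lies above $z$. Then $f$ lifts to a morphism $\tilde{f} : T \to \widetilde{\mc{G}}$ of the form $y \mapsto (y,\varphi_y)$, with $\varphi_x = \varphi$. By Lemma \ref{lem-glue}(\ref{glue-1}) the $\varphi_y$ are the restrictions of one element $c \in G$. If $(a,b)$ is the monodromy of a closed path at $z$, uniqueness of lifts gives $\tilde{f}(ay) = (a,b)\tilde{f}(y)$ for all $y$, that is, $ca = bc$. The elements $a$ obtained in this way form a finite index subgroup of $\Gamma$. Its conjugate by $c$ is a cocompact lattice contained in $\Gamma$, so $c \in C$.
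\end{proof}

Let $g \in G$, and let $\gamma \neq 1$ be an element of $\Gamma$ with $g\gamma g^{-1} \in \Gamma$. The germs of $g$ along the axis of $\gamma$ descend to a pattern $Z(\gamma,g)$ on the quotient of this axis by $\langle \gamma \rangle$. It is a cycle with monodromy $(\gamma,g\gamma g^{-1})$.

\begin{Corollary}\label{cor-conj}
\begin{enumerate}
\item\label{conj-1} Let $g \in G$ and $\gamma \in \Gamma$ with $g\gamma g^{-1} \in \Gamma$. Every neighbourhood of $g$ contains some $c \in C$ with $c\gamma c^{-1} = g\gamma g^{-1}$. In particular $C$ is dense in $G$.
\item\label{conj-2} Let $1 \neq \gamma \in \Gamma$ and $n \geq 2$. Some $c \in C$ commutes with $\gamma^n$ but not with $\gamma$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(\ref{conj-1}) Property $(P_k)$ implies $(P_{k'})$ for $k' \geq k$, so we may take $k$ as large as we like. Apply Proposition \ref{prop-pattern} to $Z(\gamma,g)$, or to a single germ of $g$ if $\gamma = 1$.

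(\ref{conj-2}) Let $g \in G$ be supported in a half-tree disjoint from the axis of $\gamma$, and let $y$ be a vertex moved by $g$. The $\langle \gamma \rangle$-translates of this half-tree are pairwise disjoint. So $\prod_{i \in \Z} \gamma^{ni}g\gamma^{-ni}$ converges to an element of $G$ that commutes with $\gamma^n$, moves $y$ and fixes $\gamma y$. By (\ref{conj-1}) some $c \in C$ has the same three properties. The last two show that $c\gamma \neq \gamma c$.
\end{proof}

\section{A vanishing criterion and the monolith}\label{sec-fusion}

\subsection{Homomorphisms that are constant on double cosets}

\begin{Theorem}\label{thm-fusion}
Let $H$ be an unbounded commensurated subgroup of $C$, and let $\Omega = \Omega(e_-,e_+)$ for two distinct edges at a vertex $x$. Let $\pi$ be a homomorphism defined on $H$ such that $\pi(s) = \pi(s')$ for all $s,s' \in H \cap \Omega$ with $s \approx s'$. Then $\pi$ is trivial on $H \cap G^+$.
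\end{Theorem}

\begin{proof}
The group $H$ is geometrically dense by Lemma \ref{lem-dense}. We first show that
\begin{equation}\label{eq-invariance}
\pi(uhu^{-1}) = \pi(h) \quad \text{whenever } h \in H,\ u \in C \cap U_x \text{ and } uhu^{-1} \in H.
\end{equation}
Choose $t \in H \cap \Omega$ with $tht \in \Omega$. After replacing $t$ by a power we also have $utu^{-1} \in H$. The hypothesis gives $\pi(utu^{-1}) = \pi(t)$ and $\pi(u\,tht\,u^{-1}) = \pi(tht)$, and (\ref{eq-invariance}) follows.

Let $b \in H \cap G^+$. By Lemma \ref{lem-generation}(\ref{gen-1}), $b$ is a product of $H$-conjugates of elements of $C \cap U_x$. Writing this out and appending the letter $b^{-1} \in H$, we obtain a relation $a_1 \cdots a_m = 1$ in which each $a_i$ is marked either as a letter from $H$ or as a letter from $C \cap U_x$. Put $h_i = a_i$ in the first case and $h_i = 1$ in the second. Then $h_1 \cdots h_m = b^{-1}$. For $0 \leq i \leq m$ let $c_i = a_1 \cdots a_i$ and $d_i = h_1 \cdots h_i$.

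Choose $t \in H \cap \Omega$ with $ta_it \in \Omega$ for all $i$. Then $ta_it \approx th_it$ for all $i$, by (\ref{eq-absorb}). Choose $n \geq 3$ such that the conjugates of $t^n$ by all the products $a_j a_{j+1} \cdots a_i$ lie in $H$. Conjugating one letter at a time and using (\ref{eq-invariance}), we get
\begin{equation}\label{eq-conjugates}
\pi(c_it^nc_i^{-1}) = \pi(d_it^nd_i^{-1}) \qquad (0 \leq i \leq m).
\end{equation}
Now consider
\begin{align*}
s &= t^na_1t^na_2 \cdots a_mt^n = \prod_{i=0}^m c_it^nc_i^{-1}, \\
s' &= t^nh_1t^nh_2 \cdots h_mt^n = \Big( \prod_{i=0}^m d_it^nd_i^{-1} \Big)\, b^{-1}.
\end{align*}
The right-hand expressions show that $s,s' \in H$. The middle ones, with Lemma \ref{lem-Omega}(\ref{Om-1}), show that $s,s' \in \Omega$ and $s \approx s'$. Hence $\pi(s) = \pi(s')$, and (\ref{eq-conjugates}) gives $\pi(b) = 1$.
\end{proof}

\begin{Corollary}\label{cor-fusion}
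Let $N$ be a normal subgroup of $\Gamma^+$ with $1 \neq N \neq \Gamma^+$. There are a vertex $x$ of degree at least $3$, a non-trivial $w \in N$ whose axis contains $x$, and $u \in U_x$, such that $uwu^{-1} \in \Gamma^+ \setminus N$.
\end{Corollary}

\begin{proof}
Let $e_-,e_+,e_0$ be distinct edges at a vertex $x$. Apply Theorem \ref{thm-fusion} to $\Gamma^+ \to \Gamma^+/N$. It gives $s \approx s'$ in $\Gamma^+ \cap \Omega(e_-,e_+)$ with $s's^{-1} \notin N$. Since $N$ is geometrically dense, it has an element $a$ whose axis lies in $T_{e_0}$. Put $w = sas^{-1}a \in N$ and $w' = s'as^{-1}a \in \Gamma^+ \setminus N$.

Both $ax$ and $a^{-1}x$ lie in $T_{e_0}$, so the path through $x$, $sx$, $sax$, $sas^{-1}x$, $wx$ does not backtrack. Hence $w \in \Omega(e_0,e_+)$, and $w' \in U_xwU_x$ by (\ref{eq-absorb}). We conclude by Lemma \ref{lem-Omega}(\ref{Om-2}).
\end{proof}

\subsection{The monolith}

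Let $M$ be the normal closure of $\Gamma^+$ in $C$. For the automorphism group of a regular tree, the existence and simplicity of the monolith are proved in \cite[Theorem A.1]{Caprace}.

\begin{Theorem}\label{thm-monolith}
Every non-trivial subgroup of $C$ normalized by $M$ contains $M$. So $M$ is simple and is the monolith of $C$. It is dense in $G^+$.
\end{Theorem}

\begin{proof}
Let $L$ be such a subgroup, and $1 \neq z \in L$. The finite index subgroup $\Gamma^+ \cap z^{-1}\Gamma z$ of $\Gamma^+$ is geometrically dense, so it has an element $\gamma$ with $[z,\gamma] \neq 1$. Thus $N = L \cap \Gamma^+$ is a non-trivial normal subgroup of $\Gamma^+$.

Suppose $N \neq \Gamma^+$, and take $x,w,u$ from Corollary \ref{cor-fusion}. Let $e$ be an edge at $x$ that is not on the axis of $w$. Choose $\delta \in \Gamma^+$ such that the axis of $w_1 = \delta w\delta^{-1}$ lies in $T_e$. Connect the cycles $Z(w,u)$ and $Z(w_1,1)$ by a copy of the segment from $x$ to the axis of $w_1$, carrying trivial germs. This is possible because the germ of $u$ at $x$ is trivial, and the result is a pattern by the choice of $e$. Proposition \ref{prop-pattern} gives $c \in C$ with $cwc^{-1} = uwu^{-1}$ and $cw_1c^{-1} = w_1$. The element $c\delta^{-1}c^{-1}\delta$ belongs to $M$ and conjugates $w$ to $uwu^{-1}$. So $uwu^{-1} \in N$, a contradiction.

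Hence $\Gamma^+ \leq L$. The same applies to every $C$-conjugate of $L$, so $M \leq L$. Finally, the closure of $M$ is a non-trivial normal subgroup of $G$ contained in $G^+$, so it equals $G^+$.
\end{proof}

In particular $M$ does not change when $\Gamma$ is replaced by a finite index subgroup.

\section{Unbounded commensurated subgroups meet the lattice}\label{sec-meet}

For a normal subgroup $H$, a commutator of $h \in H$ with a suitable element of $\Gamma$ lies in $H \cap \Gamma$. To run this argument for a commensurated subgroup, we need a non-trivial element of $\Gamma$ that normalizes a subgroup commensurable with $H$. The following proof produces one.

\begin{Theorem}\label{thm-meet}
If $H$ is an unbounded commensurated subgroup of $C$, then $H \cap \Gamma$ is infinite.
\end{Theorem}

\begin{proof}
\emph{Choice of $\gamma$.} Take a hyperbolic $t \in H$, and $\delta \in \Gamma^+$ that moves the axis of $t$ to a disjoint line. For divisible $n$, the commutator $g = [\delta,t^n]$ is a hyperbolic element of $H \cap G^+$. Let $y$ be a vertex on its axis. Since $\Gamma \backslash G / U_y$ is finite, there are $i<j$ and $\gamma \in \Gamma \cap g^jU_yg^{-i}$. By Lemma \ref{lem-Omega}(\ref{Om-2}) we have $\gamma = fg^{j-i}f^{-1}$ for some $f \in G$.

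Replace $H$ by a commensurable subgroup as in Lemma \ref{lem-tidy}, and write $\ell = \ell_H$ and $\lambda = \lambda_H$. It suffices to prove that $\ell(\gamma) = 0$. Indeed $\gamma$ then normalizes $H$. If $h \in H$ does not preserve the axis of $\gamma$, then $[h,\gamma^n]$ is a non-trivial element of the torsion-free group $H \cap \Gamma$ for divisible $n$.

Suppose then that $\ell(\gamma) > 0$. By Lemma \ref{lem-tidy}, if $w$ is a product of elements of $H$ and of $r$ letters $\gamma$, in any order, then
\begin{equation}\label{eq-lambda}
\lambda(w) = \ell(w) = r\,\ell(\gamma).
\end{equation}
We will find two such products that are conjugate in $C$ and have different values of $r$.

Let $x_0$ be a vertex on the axis of $\gamma$, and let $\Omega_0$ be the semigroup at $x_0$ that contains $\gamma$. We write $\approx_0$ for the relation $\approx$ on $\Omega_0$. No $h \in H$ maps $\gamma^+$ to $\gamma^-$. Otherwise, for divisible $n$, the elements $h\gamma^nh^{-1}$ and $\gamma^{-n}$ of $\Gamma$ would have the same attracting end and the same translation length. They would be equal since $\Gamma$ acts freely, and $\gamma^nh\gamma^n = h$ would contradict (\ref{eq-lambda}). So for each $h \in H$ we have $\gamma^nh\gamma^n \in \Omega_0$ for large $n$, by Lemma \ref{lem-Omega}(\ref{Om-3}).

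\smallskip
\emph{Interchangeable pairs.} Call $(h,h') \in H \times H$ interchangeable if $\gamma^nh\gamma^n \approx_0 \gamma^nh'\gamma^n$ for all large $n$. Diagonal pairs are interchangeable.

Choose a vertex $x$ with distinct edges $e_-,e_+,e_0$ such that the axis of $\gamma$ lies in $T_{e_0}$. We claim that if $s \approx s'$ in $H \cap \Omega(e_-,e_+)$, then $(s,s')$ and $(s^{-1},s'^{-1})$ are interchangeable. Write $s' = usu'$ with $u,u' \in U_x$. The element $u'$ preserves $T_{e_0}$, and $s^{\pm 1}T_{e_0} \subseteq T_{e_\pm}$. So $x$ lies both on $[\gamma^{-n}x_0, su'\gamma^nx_0]$ and on $[s^{-1}\gamma^{-n}x_0,\gamma^nx_0]$. Two applications of (\ref{eq-absorb}) give $\gamma^ns'\gamma^n \in U_{x_0}\gamma^ns\gamma^nU_{x_0}$. Exchanging $e_-$ and $e_+$ gives the claim for the inverses.

Let $\Delta \leq H \times H$ be generated by the diagonal and by these pairs $(s,s')$. By the claim, each element of $\Delta$ is a product of interchangeable pairs. Since $\Delta$ contains the diagonal, $N = \{h : (h,1) \in \Delta\}$ is a normal subgroup of $H$ containing all the elements $ss'^{-1}$. Theorem \ref{thm-fusion}, applied to $H \to H/N$, shows that $H \cap G^+ \leq N$.

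\smallskip
\emph{Two conjugate words.} Take $c \in C \cap U_{x_0}f$, so that $cg^{j-i}c^{-1} \approx_0 \gamma$. Some power of $cg^{j-i}c^{-1}$ lies in $H$. We thus obtain $b \in H \cap G^+$ and $a \geq 1$ with $b \approx_0 \gamma^a$. Since $b^{-1} \in N$, there are interchangeable pairs $(h_i,h_i')$ with
\[ h_1 \cdots h_m\, b = 1 \qquad \text{and} \qquad h_1' \cdots h_m' = 1. \]
Set
\[ w = \Big( \prod_{i=1}^m \gamma^nh_i\gamma^n \Big) \gamma^nb\gamma^n, \qquad w' = \Big( \prod_{i=1}^m \gamma^nh_i'\gamma^n \Big) \gamma^{2n+a}. \]
By the two relations, $w$ and $w'\gamma^{-a}$ are products of conjugates of $\gamma^n$ by elements of $C$ that do not depend on $n$. So $w,w' \in \Gamma$ for divisible $n$. For large $n$ we have $w \approx_0 w'$, so $w$ and $w'$ are conjugate in $G$ by Lemma \ref{lem-Omega}. By Corollary \ref{cor-conj}(\ref{conj-1}) they are conjugate in $C$, and therefore $\lambda(w) = \lambda(w')$. But (\ref{eq-lambda}) gives $\lambda(w') - \lambda(w) = a\,\ell(\gamma) > 0$, a contradiction.
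\end{proof}

\section{Closed normal subgroups of the completion}\label{sec-closed}

The next statement strengthens the CSP. Its proof cuts a finite graph along an edge and glues several copies together. A two-copy version of this device appears in the proof of \cite[Theorem 6.11]{LBR}, which follows Mozes \cite{Mozes}.

\begin{Theorem}\label{thm-closed}
Let $N$ be a closed normal subgroup of $\wh{C}$ with $N \cap \wh{\Gamma} \neq 1$. Then $M \leq N$.
\end{Theorem}

\begin{proof}
Let $1 \neq \xi \in N \cap \wh{\Gamma}$. Replace $\wh{\Gamma}$ by the subgroup generated by $\xi$ and an open normal subgroup not containing $\xi$, and replace $\Gamma$ accordingly. We may thus assume that $\xi$ has non-zero image in the abelianization $H_1(Y;\wh{\Z})$ of $\wh{\Gamma}$. Let $\varepsilon$ be an edge of $Y$ whose coefficient in this cycle is non-zero.

It is enough to show that $\Gamma^+ \leq N$, so suppose otherwise. There is a continuous homomorphism $\psi$ from $\wh{\Gamma}$ to a finite group that is trivial on $N \cap \wh{\Gamma}$ but not on $\Gamma^+$. Apply Corollary \ref{cor-fusion} to $\Gamma^+ \cap \ker \psi$. We obtain $x$, $w$ and $u$ such that $w' = uwu^{-1}$ lies in $\Gamma$, $\psi(w) = 1$ and $\psi(w') \neq 1$.

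Let $z$ be the vertex of $Z(w,u)$ corresponding to $x$. Every half-tree contains a lift of $\varepsilon$. So some segment starts at $x$, leaves the axis of $w$ at once, and ends with a lift of $\varepsilon$ (after reversing $\varepsilon$ if necessary). Attach a copy of this segment at $z$, with trivial germs, and call its last edge $\varepsilon'$. Embed the resulting pattern in a connected complete pattern $(Z,f)$. Let $\Lambda \leq \Gamma$ be the finite index subgroup $\pi_1(Z,z)$, embedded by $p_1f$. Counting crossings of $\varepsilon'$ with signs defines a homomorphism $\Lambda \to \Z$, which extends to $\chi : \wh{\Lambda} \to \wh{\Z}$. Note that $\chi(w) = 0$.

We claim that $\chi(\xi') \neq 0$ for some $\xi' \in N \cap \wh{\Lambda}$. The transfer $H_1(Y;\wh{\Z}) \to H_1(Z;\wh{\Z})$ replaces each edge by the sum of its lifts. So $\varepsilon'$ has a non-zero coefficient in the transfer of $\xi$. By the usual evaluation formula, this transfer is represented by a product of elements of $\wh{\Lambda}$ that are $\wh{\Gamma}$-conjugates of powers of $\xi$. This product is the required $\xi'$.

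Choose $n$ such that $r = \chi(\xi') \bmod n$ is non-zero. Let $Z_n$ be the $n$-fold cyclic cover of $Z$ made of copies of $Z \setminus \varepsilon'$, indexed by $\Z/n\Z$ and linked by the lifts of $\varepsilon'$. It is connected, because $\chi \neq 0$ forces $\varepsilon'$ to be non-separating. Its fundamental group $\Lambda_n$, based at $z$ in copy $0$, is the kernel of $\chi$ modulo $n$. Map $Z_n$ to $\mc{G}$ by $f$ on copy $0$, and by $\iota p_1f$ on the other copies and on the linking edges. The two rules agree at the endpoints of $\varepsilon'$, where the germs are trivial, so this is a pattern. Let $c \in C$ be given by Proposition \ref{prop-pattern}(\ref{pat-2}) for the germ $(x,\mathrm{id})$.

We have $c\Lambda_nc^{-1} \leq \Gamma$ and $cwc^{-1} = w'$. Take $t \in \Lambda$ with $\chi(t) \equiv r \bmod n$. The element $twt^{-1} \in \Lambda_n$ is represented by a path that goes to copy $r$, runs around the cycle $w$ there, and comes back. Copy $r$ carries trivial germs, so $c(twt^{-1})c^{-1}$ is conjugate to $w$ in $\Gamma$. Thus the homomorphism $\theta(y) = \psi(cyc^{-1})$, defined on $\wh{\Lambda}_n$, satisfies
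\[ \theta(w) \neq 1 \qquad \text{and} \qquad \theta(twt^{-1}) = 1. \]
Since $\xi' \in \wh{\Lambda}_nt$, we also have $\theta(\xi'w\xi'^{-1}) = 1$. On the other hand $[\xi',w]$ lies in $N \cap \wh{\Lambda}_n$, on which $\theta$ is trivial because $c$ normalizes $N$. So $\theta(\xi'w\xi'^{-1}) = \theta(w)$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm-main}}\label{sec-proof}

\subsection{Commensurated subgroups that meet the lattice}

Modulo a compact normal subgroup, a compactly generated tdlc group locally involves only finitely many primes \cite[Proposition 4.6]{CRW}. This fact was applied to commensurators in \cite[Theorem 5.2]{LBR}. Here we combine it with Corollary \ref{cor-conj}(\ref{conj-2}).

\begin{Proposition}\label{prop-lower}
Let $H \leq J$ be commensurated subgroups of $C$. Suppose that $\Gamma \leq J$, that $H \cap \Gamma \neq 1$, and that $J$ is generated by $H$ and finitely many elements. Then the normal closure of $\Gamma^+$ in $J$ is virtually contained in $H$.
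\end{Proposition}

\begin{proof}
Let $Q = C \sch H$, $V = \overline{\tau(H)}$ and $E = \overline{\tau(J)}$. The subgroup $E$ is open, compactly generated and commensurated in $Q$. Let $W$ be the union of the compact normal subgroups of $E$. It is a normal subgroup of $E$. Theorem \ref{thm-quoted}(\ref{q-Wang}), applied to $E \cap qEq^{-1} \leq E$, gives
\begin{equation}\label{eq-W}
qWq^{-1} \cap E \subseteq W \qquad \text{for all } q \in Q.
\end{equation}
Let $Q_0$ be the set of $q \in Q$ such that $[q,e] \in W$ for all $e$ in some finite index open subgroup of $E$. It contains $W$. It is a normal subgroup of $Q$, by (\ref{eq-W}) and the identities
\begin{gather*}
[qq',e] = q[q',e]q^{-1}[q,e], \qquad [q^{-1},e] = q^{-1}[q,e]^{-1}q, \\
[yqy^{-1},e] = y[q,y^{-1}ey]y^{-1}.
\end{gather*}
Here we use that the left-hand sides lie in $E$ for all $e$ in a suitable finite index open subgroup.

Let $K \leq W$ be the normal core of $V$ in $E$. The group $E$ acts on a connected graph of finite degree $d$ with vertex set $E/V$. So the finite continuous quotients of $V/K$ have no elements of prime order larger than $d$. Fix a prime $p>d$ and $1 \neq \gamma \in H \cap \Gamma$. In the procyclic group $\overline{\langle \tau(\gamma) \rangle} \leq V$, write $\tau(\gamma) = ab$, where $a$ is the pro-$p$ component. Then $a \in K$ and $b \in \overline{\langle \tau(\gamma^p) \rangle}$.

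Let $c \in C$ commute with $\gamma^p$ but not with $\gamma$, and put $z = [c,\gamma] \neq 1$. Since $\tau(c)$ commutes with $b$, we have $\tau(z) = [\tau(c),a] \in Q_0$. So for all $\delta$ in a finite index subgroup of $\Gamma^+$, the commutator $[z,\delta]$ lies in $N = \Gamma^+ \cap \tau^{-1}(W)$. That finite index subgroup has trivial centralizer, so $N \neq 1$.

By (\ref{eq-W}), an element of $\Gamma^+$ that is $C$-conjugate to an element of $N$ lies in $N$. Corollaries \ref{cor-fusion} and \ref{cor-conj}(\ref{conj-1}) then force $N = \Gamma^+$. As $\Gamma^+$ is finitely generated as a normal subgroup of $\Gamma$, its image lies in a single compact normal subgroup of $E$. This compact subgroup contains the image of the normal closure of $\Gamma^+$ in $J$, and it is virtually contained in $V$.
\end{proof}

\subsection{Commensurated subgroups that contain the lattice}

\begin{Proposition}\label{prop-upper}
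Let $J$ be a commensurated subgroup of $C$ that contains $\Gamma$ with infinite index. Then $M \leq J$.
\end{Proposition}

\begin{proof}
Suppose first that $\Gamma$ has infinite index in a finitely generated subgroup $\Lambda$ of $J$. Take closures in $\wh{C}$, and let $N$ be the normal core of $\overline{J}$. Every conjugate of $\overline{J}$ meets $\overline{\Lambda}$ in a finite index open subgroup, so $\Res(\overline{\Lambda}) \leq N$. If $N \cap \wh{\Gamma}$ were trivial, then by Theorem \ref{thm-quoted}(\ref{q-SIN}) some open subgroup of $\wh{\Gamma}$ would be normal in $\overline{\Lambda}$. Then $\Lambda$ would normalize a finite index subgroup of $\Gamma$, against Theorem \ref{thm-quoted}(\ref{q-norm}). So Theorem \ref{thm-closed} applies, and $M \leq N \cap C \leq J$.

Suppose now that there is no such $\Lambda$. Then finitely generated subgroups of $J$ are discrete in $G$, so elements of $J$ that fix a vertex have finite order. Let $L$ be the closure of $J$ in $G$. We check that $G^+ \leq L$, arguing as in \cite[Proposition 5.9]{LBR}. The group $L$ is non-discrete, compactly generated and commensurated by $C$. It has no non-trivial compact normal subgroup by Lemma \ref{lem-dense}. By Theorem \ref{thm-quoted}(\ref{q-SIN}) and (\ref{q-res}) and the density of $C$, the subgroup $\Res(L)$ is non-trivial and normal in $G$. So it contains $G^+$.

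Thus $J^+ = J \cap G^+$ is dense in the infinite simple group $G^+$, and so is every finite index subgroup $D$ of $J^+$. By Lemma \ref{lem-generation}(\ref{gen-1}), $D$ is generated by elements that fix a vertex. Let $p$ be a prime larger than all degrees in $T$. These generators have finite order prime to $p$, so $D$ does not map onto $\Z/p\Z$. Since $D$ is arbitrary, Cauchy's theorem shows that all finite quotients of $J^+$ have order prime to $p$.

Consider $\tau : C \to C \sch J$, and let $1 \neq \gamma \in \Gamma^+$. The profinite group $\overline{\tau(J^+)}$ has order prime to $p$, so $\tau(\gamma) \in \overline{\langle \tau(\gamma^p) \rangle}$. If $c \in C$ commutes with $\gamma^p$ but not with $\gamma$, then $[c,\gamma]$ is a non-trivial element of $\ker \tau$. By Theorem \ref{thm-monolith} we get $M \leq \ker \tau \leq J$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm-main}]
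The statement about the monolith is Theorem \ref{thm-monolith}. The three cases exclude each other, because the subgroups in (\ref{case-discrete}) are discrete and unbounded, while $M$ is neither discrete nor bounded.

Let $H$ be an unbounded commensurated subgroup. By Theorem \ref{thm-quoted}(\ref{q-join}) it has a finite index subgroup $H'$ such that $J = \langle \Gamma,H' \rangle$ is commensurated. By Theorem \ref{thm-meet} we have $H' \cap \Gamma \neq 1$. So by Proposition \ref{prop-lower}, the normal closure $M_J$ of $\Gamma^+$ in $J$ is virtually contained in $H$.

If $\Gamma$ has infinite index in $J$, then $M \leq J$ by Proposition \ref{prop-upper}. Then $M_J$ is a non-trivial normal subgroup of $M$, so $M_J = M$. An infinite simple group has no proper finite index subgroup, so $M \leq H$.

If $\Gamma$ has finite index in $J$, then $H_0 = H \cap \Gamma$ has finite index in $H$. It also has finite index in $H_0\Gamma^+$, because $\Gamma^+$ is virtually contained in $H$. The subgroup $O = H_0G^+$ is commensurated by $CG^+ = G$, and $\Gamma \cap O = H_0\Gamma^+$. So (\ref{case-discrete}) holds.

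The last assertion follows, since a bounded discrete subgroup is finite.
\end{proof}

\section{Applications}\label{sec-applications}

\begin{proof}[Proof of Corollary \ref{cor-regular}]
The group $G = \Aut(T)$ satisfies $(\ast)$ and $G^+$ has finite index in $G$. So case (\ref{case-discrete}) of Theorem \ref{thm-main} says that $H$ is commensurable with $\Gamma$. For the last sentence, note that any subgroup is a commensurated subgroup of its own commensurator.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-lattices}]
By \cite[Corollary 3]{LBR} it suffices to show that $\Gamma'$ is cocompact. We may assume $T$ is infinite. Let $T_0$ be the union of the lines of $T$. By cocompactness, $T$ is obtained from $T_0$ by attaching a finite rooted tree $F_v$ at each vertex $v$. The restriction map $\rho : \Aut(T) \to \Aut(T_0)$ is proper. Its image $G$ consists of the automorphisms of $T_0$ that preserve the isomorphism types of the $F_v$. So $G$ is closed, has $(P_1)$, and acts minimally and cocompactly on $T_0$. Both $\rho(\Gamma)$ and $\rho(\Gamma')$ are lattices of $G$. If $G$ is discrete we are done, so we assume that $G$ satisfies $(\ast)$.

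We claim that $\rho$ maps the commensurator of $\Gamma$ onto $\Comm_G(\rho(\Gamma))$. Suppose $\rho(g)$ commensurates $\rho(\Gamma)$. There is an isomorphism $\theta : \Gamma_1 \to \Gamma_2$ between torsion-free finite index subgroups of $\Gamma$ such that $\rho(gag^{-1}) = \rho(\theta(a))$ for all $a \in \Gamma_1$. Choose representatives $v$ for the $\Gamma_1$-orbits of vertices of $T_0$, and define $c$ to be $\theta(a)ga^{-1}$ on $F_{av}$. Then $c$ is an automorphism of $T$ with $\rho(c) = \rho(g)$ and $cac^{-1} = \theta(a)$. This proves the claim.

It follows that $\rho(\Gamma')$ is a discrete commensurated subgroup of $\Comm_G(\rho(\Gamma))$. By Theorem \ref{thm-main} it is virtually contained in $\rho(\Gamma)$. Being a lattice, it is commensurable with $\rho(\Gamma)$. So $\Gamma'$ is cocompact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-CSP}]
Assume first that $\Gamma$ is torsion-free. If the normal core of $\wh{\Gamma}$ in $\wh{C}$ were non-trivial, Theorem \ref{thm-closed} would give $M \leq \wh{\Gamma} \cap C = \Gamma$. This is impossible since $M$ is not discrete, so $\Gamma$ has the CSP. By \cite[Lemma 2.8]{LBR}, the CSP passes from a finitely generated free group to every commensurable subgroup of $C$ that has no non-trivial finite normal subgroup. By Lemma \ref{lem-dense} this covers lattices with torsion.

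For the second assertion we may again take $\Gamma$ torsion-free. Let $H$ be infinite, finitely generated and commensurated, and let $J = \langle \Gamma,H' \rangle$ be as in Theorem \ref{thm-quoted}(\ref{q-join}). The group $J$ is finitely generated, so Proposition \ref{prop-lower} applies to the pair $\Gamma \leq J$. Hence the normal closure of $\Gamma^+$ in $J$ is discrete. It is therefore not $M$, and so $J$ does not contain the simple group $M$. By Proposition \ref{prop-upper}, $\Gamma$ has finite index in $J$.

Thus $H \cap \Gamma$ has finite index in $H$, and it is an infinite finitely generated commensurated subgroup of the free group $\Gamma$. By M.\ Hall's theorem such a subgroup has finite index in $\Gamma$ \cite[Proposition 6.2]{LBR}.
\end{proof}

\begin{thebibliography}{BEW15}

\bibitem[BEW15]{BEW} C.~Banks, M.~Elder and G.~A. Willis, \emph{Simple groups of automorphisms of trees determined by their actions on finite subtrees}, J. Group Theory \textbf{18} (2015), 235--261.

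\bibitem[BK90]{BK} H.~Bass and R.~Kulkarni, \emph{Uniform tree lattices}, J. Amer. Math. Soc. \textbf{3} (1990), 843--902.

\bibitem[Cap20]{Caprace} P.-E. Caprace, Appendix to N.~Radu, \emph{New simple lattices in products of trees and their projections}, Canad. J. Math. \textbf{72} (2020); arXiv:1712.01091.

\bibitem[CH16]{CH} Y.~Cornulier and P.~de~la Harpe, \emph{Metric geometry of locally compact groups}, EMS Tracts in Mathematics 25, 2016.

\bibitem[CRW17]{CRW} P.-E. Caprace, C.~D. Reid and G.~A. Willis, \emph{Locally normal subgroups of totally disconnected groups. Part II: compactly generated simple groups}, Forum Math. Sigma \textbf{5} (2017), e12.

\bibitem[CS14]{CS} D.~Creutz and Y.~Shalom, \emph{A normal subgroup theorem for commensurators of lattices}, Groups Geom. Dyn. \textbf{8} (2014), 789--810.

\bibitem[HM23]{HM} J.~Huang and M.~Mj, \emph{Indiscrete common commensurators}, arXiv:2310.04876.

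\bibitem[LB26]{LB} A.~Le~Boudec, \emph{Free abelian quotients of commensurators}, arXiv:2609.35323.

\bibitem[LBR26]{LBR} A.~Le~Boudec and C.~Reid, \emph{Lattices determined by their commensurator}, arXiv:2604.05123.

\bibitem[Liu94]{Liu} Y.-S. Liu, \emph{Density of the commensurability groups of uniform tree lattices}, J. Algebra \textbf{165} (1994), 346--359.

\bibitem[LMZ94]{LMZ} A.~Lubotzky, S.~Mozes and R.~J. Zimmer, \emph{Superrigidity for the commensurability group of tree lattices}, Comment. Math. Helv. \textbf{69} (1994), 523--548.

\bibitem[M\"ol02]{Moller} R.~G. M\"oller, \emph{Structure theory of totally disconnected locally compact groups via graphs and permutations}, Canad. J. Math. \textbf{54} (2002), 795--827.

\bibitem[Moz98]{Mozes} S.~Mozes, \emph{On the congruence subgroup problem for tree lattices}, in: Lie groups and ergodic theory (Mumbai, 1996), Tata Inst. Fund. Res., 1998.

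\bibitem[She22]{Shepherd} S.~Shepherd, \emph{Two generalisations of Leighton's theorem}, with an appendix by G.~Gardam and D.~J. Woodhouse, Groups Geom. Dyn. \textbf{16} (2022), 743--778.

\bibitem[Sta83]{Stallings} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem[SVW26]{SVW} Y.~Shalom, T.~N. Venkataramana and G.~A. Willis, \emph{The Margulis--Zimmer conjecture for non-uniform arithmetic groups}, arXiv:2607.17078.

\bibitem[SW13]{SW} Y.~Shalom and G.~A. Willis, \emph{Commensurated subgroups of arithmetic groups, totally disconnected groups and adelic rigidity}, Geom. Funct. Anal. \textbf{23} (2013), 1631--1683.

\bibitem[Tit70]{Tits} J.~Tits, \emph{Sur le groupe des automorphismes d'un arbre}, in: Essays on topology and related topics, Springer, 1970, 188--211.

\bibitem[Wil94]{Willis} G.~A. Willis, \emph{The structure of totally disconnected, locally compact groups}, Math. Ann. \textbf{300} (1994), 341--363.

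\bibitem[Woo21]{Woodhouse} D.~J. Woodhouse, \emph{Revisiting Leighton's theorem with the Haar measure}, Math. Proc. Cambridge Philos. Soc. \textbf{170} (2021); arXiv:1806.08196.

\end{thebibliography}

\end{document}
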